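\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\as}{\alpha_s}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ord}{{\cal O}}
\newcommand{\T}{{\bf T}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cK}{{\cal K}}

\title{On the radius dependence of jet mass distributions at finite $N_c$
in Z+jet and dijet processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The jet mass distribution at hadron colliders contains non-global logarithms
whose dependence on the jet radius $R$ and on the hard process is known beyond
fixed order only numerically, in the large-$N_c$ limit. We derive the form of
this dependence with full colour, to all orders in the single logarithms and
through order $R^2$, for anti-$k_t$ quark and gluon jets in any hard process,
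in the absence of Coulomb phases. The result is the hemisphere function
multiplied by a sum over the other partons, taken singly and in pairs, with
universal coefficients. We resum the logarithms of $R$ in these coefficients by
means of an explicit kernel for each colour channel, show that the octet
channel has at most one such logarithm at any order, and give the three leading
towers in closed form. These include the complete three-loop term, which agrees
with the known one for Z+jet production and is new for dijets.
\end{abstract}

\section{Introduction}

The invariant mass of a jet is the simplest measure of its internal structure,
and QCD jets of small mass are a major background to searches for boosted heavy
particles at the LHC. In this region the distribution is dominated by
logarithms of $p_T/m_J$, which have to be resummed. Since only radiation inside
the jet is measured, next-to-leading logarithmic (NLL) accuracy requires the
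non-global logarithms~\cite{DS,BMS}, which arise when any number of gluons
outside the jet radiate into it.

The NLL distribution for anti-$k_t$ jets~\cite{antikt} in Z+jet and dijet
events was obtained by Dasgupta, Khelifa-Kerfa, Marzani and
Spannowsky~\cite{DKMS}. They found that the dependence on the rest of the
event, which starts at order $R^2$, is numerically important. For primary
emissions they computed it with full colour and observed that the $R^2$ term
suffices in practice. For the non-global terms the exact colour structure was
kept at two loops only. Beyond that order each hard dipole was evolved
numerically at large $N_c$, and the outcome was fitted separately for each
radius and each dipole geometry.

Much has since been learnt about finite $N_c$. Weigert's formulation of
non-global evolution as a random walk of Wilson lines~\cite{Weigert} has been
solved numerically for energy flows and for the hemisphere
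mass~\cite{HU13,HHU,HU20}, and amplitude-level evolution codes are
available~\cite{CVolver,Charge}. At fixed order the hemisphere mass, first
computed to five loops at large $N_c$~\cite{SZ}, is now known with full colour
to six loops~\cite{KKD,KK6}. For the jet mass in hadron collisions the closest
work is that of Khelifa-Kerfa~\cite{KK4}, who treated processes with three hard
partons, as a series in $R$ at three loops and numerically at four. To our
knowledge there is no full-colour result for the jet mass in dijets beyond two
loops, and no all-order result for the dependence on $R$ at finite $N_c$. Even
the limit $R\to0$, where one expects the hemisphere function~\cite{BDKM}, has
been questioned, since Ref.~\cite{KK4} reports a four-loop limit that depends
on the hard process.

In this paper we treat the non-global terms at the accuracy at which the
primary ones are used in Ref.~\cite{DKMS}, namely with full colour, to all
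orders and through order $R^2$. We show that the limit $R\to0$ is the
hemisphere function at every order, and that the $R^2$ term never involves more
than two partons besides the jet, however many there are in the event. We then
determine how this term depends on $\ln R$ at all orders, and compute its three
leading towers for any process.

Our tools are borrowed. The random walk is that of Refs.~\cite{Weigert,HU13}.
The map to a disc and its M\"obius symmetry come from Refs.~\cite{HU09,SZ}. The
appearance of the BFKL kernel~\cite{BFKL} for small dipoles in jet evolution
goes back to Ref.~\cite{MM} (see also Ref.~\cite{CH15}), and the expansion in
the logarithm of a Wilson line is familiar from high-energy
scattering~\cite{CH13}. What we add is the correlation between a small cluster
of partons and the colour of the measured jet, which is the part of the problem
that is lost at large $N_c$.

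The results have limitations which we should state at once. They hold order by
order in perturbation theory. The universal functions that they contain are
computed here to three loops, so that the lower towers of $\ln R$ are organised
but not evaluated. As in Refs.~\cite{Weigert,HU20,KK4} we leave out Coulomb
phases, and with them the super-leading logarithms~\cite{FKS}, whose leading
tower is known separately~\cite{BNS}. We also assume that $\ln(1/R)$ is small
compared with the logarithm of the mass, so that the double logarithms of
Ref.~\cite{HIMT} are beyond our accuracy.

The paper is arranged as follows. Section~\ref{sec:frame} sets up the notation
and states the form of the result. In section~\ref{sec:eik} we derive its
colour structure. Section~\ref{sec:ngl} treats the non-global terms, first at
fixed order and then to all orders. Sections~\ref{sec:Z} and~\ref{sec:dijet}
contain the formulae for Z+jet and dijet production, and we conclude in
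section~\ref{sec:concl}. The estimates and integrals on which the derivation
rests are given in the Appendices.

\section{General framework}\label{sec:frame}

We consider the cross-section for $m_J^2/p_T^2$ to lie below a value $v$, with
$L=\ln(R^2/v)$ large. At NLL accuracy it can be written as~\cite{DKMS}
\beq\label{master}
\Sigma(v)=\sum_\delta\int d{\cal B}\,{\cal H}({\cal B})\,
\frac{e^{-{\cal R}_J-\gamma_E{\cal R}_J'}}{\Gamma(1+{\cal R}_J')}\;
\tr\big[H_\delta\,S(\tau)\big].
\eeq
Here $\delta$ labels the Born channel, ${\cal B}$ the Born kinematics,
${\cal H}$ the cuts and $H_\delta$ the Born colour matrix. The collinear
radiator ${\cal R}_J=-C_J(Lf_1+f_2+f_{\rm coll})$ depends only on the flavour
of the jet, whose Casimir is $C_J$, and is given in Appendix~C of
Ref.~\cite{DKMS}. The matrix $S$ contains all soft radiation at large angle,
both primary and non-global. It depends on the mass through
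\beq
\tau=\int_{p_Te^{-L}}^{p_T}\frac{dk_t}{k_t}\frac{\as(k_t)}{\pi}
=-\frac{1}{2\pi\beta_0}\ln(1-2\as\beta_0L),
\eeq
which is $-2t$ in the notation of that reference.

We measure rapidity $\eta$ and azimuth $\phi$ from the jet axis, and label
directions by
\beq
u=\frac R2\coth\frac w2,\qquad w=\eta+i\phi .
\eeq
The jet parton is then at $u=\infty$, and its boundary $|w|=R$ is close to the
unit circle. All the other hard partons, which we label by $i,j$, lie within a
distance of order $R$ from the origin. For the two beams, and for a recoiling
jet at rapidity $-\Delta y$,
\beq\label{positions}
u_1=\frac R2,\qquad u_2=-\frac R2,\qquad u_4=-\frac R2\tanh\frac{\Delta y}{2}.
\eeq
We write $u_{ij}=u_i-u_j$ and $\ell_{ij}=\ln(1/|u_{ij}|^2)$. The result that we
shall derive is
\beq\label{main}
S=g_J(\tau)\Big[1+a_J(\tau)\sum_i|u_i|^2\,\T_i\cdot\T_J
+\sum_{i<j}|u_{ij}|^2\,T_i^aT_j^b\,m_J^{ab}(\ell_{ij},\tau)\Big]+\cdots
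\eeq
The dots stand for terms which, at each order in $\tau$, vanish faster than
$R^2$ by a positive power of $R$. The function $g_J$ is the non-global factor
of the hemisphere mass at finite $N_c$, and $a_J$ does not depend on $R$. The
tensor $m_J^{ab}$ acts on the colour of the jet parton alone and is, at each
order, a polynomial in $\ell$. None of these quantities depends on the hard
process.

\section{The eikonal approximation and resummation}\label{sec:eik}

\subsection{Evolution as a random walk}

Since $u$ is a M\"obius function of $e^w$, it is a stereographic coordinate on
the sphere of directions. A soft gluon is therefore emitted at the point $z$
with measure $d\tau\,d^2z/\pi$ and current
\beq
\vec J^a(z)=\sum_iT_i^a\,\vec K_{u_i}(z),\qquad
\vec K_x(z)=\frac{\vec z-\vec x}{|z-x|^2}.
\eeq
The jet parton, being at infinity, does not appear. We show in
Appendix~\ref{app:shape} that replacing the boundary of the jet by the unit
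circle changes $S$ only at order $R^3$, up to logarithms. We make this
replacement and abbreviate $\int_z=\int_{|z|<1}d^2z/\pi$.

Expanding the current in powers of $1/z$ and using $\sum_i\T_i=-\T_J$, the
integral over the interior of the jet is, for large $z_{\max}$,
\begin{gather}
\int_{1<|z|<z_{\max}}\frac{d^2z}{\pi}\,\vec J^a\cdot\vec J^a
=C_J\ln z_{\max}^2+\Gamma,\\
\Gamma=\sum_{i,j}\T_i\cdot\T_j\,G(u_i,u_j),\qquad G(x,y)=-\ln|1-x\bar y| .
\end{gather}
The logarithm is the collinear term already contained in ${\cal R}_J$. What
remains obeys the full-colour evolution equation~\cite{Weigert,CH15}
\beq\label{evol}
\partial_\tau S=\int_z\Big[\vec J^a\cdot S_z^{ab}\vec J^b
-\frac12\{\vec J^a\cdot\vec J^a,S\}\Big]-\frac12\{\Gamma,S\},\qquad S(0)=1,
\eeq
where $S_z^{ab}$ is the same function with an additional gluon at $z$.

Following Refs.~\cite{Weigert,HU13} we solve Eq.~\eqref{evol} as
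$S=\langle\bigotimes_iU_{u_i}\rangle$. Here $U_x$ is an SU($N_c$) matrix
attached to each point of the disc, taken in the representation of the parton
at that point. It starts from the identity, and in a step $d\tau$ it changes
according to
\begin{gather}
U_x\to e^{i\,d\alpha_x}\,U_x\,e^{-i\,d\beta_x},\label{walk}\\
d\alpha_x=\int_z\vec K_x\cdot d\vec\xi_z+d\varphi_x,\qquad
d\beta_x=\int_z\vec K_x\cdot U_z^{-1}d\vec\xi_z\,U_z+d\tilde\varphi_x .
\nonumber
\end{gather}
The three noises are independent and Gaussian, with values in the Lie algebra.
Each component of $d\vec\xi_z$ has covariance $\pi\delta^2(z-z')d\tau$, and
each component of $d\varphi_x$ and $d\tilde\varphi_x$ has covariance
$G(x,y)d\tau$. On expanding Eq.~\eqref{walk} to second order, the cross term
between $d\alpha$ and $d\beta$ gives the real emission in Eq.~\eqref{evol} and
the squares give the virtual terms.

The distribution of $U$ is invariant under rotations of the disc, under global
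colour rotations and under charge conjugation, $U\to U^*$. It is also invariant
under $U\to U^{-1}$, because $U_z^{-1}d\vec\xi_zU_z$ is again a white noise and
this exchanges the roles of $d\alpha$ and $d\beta$.

\subsection{Colour structure at order $R^2$}\label{sec:colour}

Let us write $U_x=e^{i\rho_x}U_0$. We show in Appendix~\ref{app:bound} that
$\rho_x$ is of order $|x|$, up to logarithms, at every order in $\tau$. On a
colour-singlet state, rotating all the partons $i$ by $U_0$ is the same as
rotating the jet parton by $V=U_0^{-1}$. Hence
\begin{align}
S&=\Big\langle\exp\Big(i\sum_i\rho^a_{u_i}T_i^a\Big)V\Big\rangle\nonumber\\
&=g_J+i\sum_iT_i^a\langle\rho^a_{u_i}V\rangle
-\frac12\sum_{i,j}T_i^aT_j^b\,B^{ab}(u_i,u_j)+\ord(R^3),\label{taylor}
\end{align}
with $B^{ab}(x,y)=\langle\rho_x^a\rho_y^bV\rangle$. Here and in the rest of
this section, error terms are understood up to logarithms. The first term,
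$g_J=\langle V\rangle$, is the soft function for a single parton opposite to
the jet, that is the hemisphere function.

We next show that $B^{ab}$ is symmetric in $a$ and $b$. Under $U\to U^{-1}$ we
have $\rho_x\to-U_0^{-1}\rho_xU_0$ and $V\to V^{-1}$. The average is unchanged
if we include a Haar integral over a global colour rotation, and the
conjugation by $U_0$, which leaves $V$ fixed, can be absorbed into that
integral. It follows that
\beq\label{herm}
B^{ab}(x,y)=\Big\langle\rho_x^a\rho_y^b\,\tfrac12(V+V^{-1})\Big\rangle .
\eeq
For a quark jet the only invariant tensor antisymmetric in $a,b$ is
$f^{abc}t^c$. Its coefficient is proportional to
$\langle\tr[\rho_x,\rho_y](V+V^{-1})\rangle$, which is odd under charge
conjugation and so vanishes. For a gluon jet $V+V^{-1}$ is a symmetric matrix
with adjoint indices $c,d$. The only candidate is then $f^{abe}d^{cde}$, which
is again odd.

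Being symmetric, $B^{ab}$ can be expressed through the squares of $\rho_x$,
$\rho_y$ and $\rho_x-\rho_y$. The last of these depends only on $x-y$ at
leading power, as shown in Appendix~\ref{app:shape}. With
$M^{ab}(x)=\frac12\langle\rho_x^a\rho_x^bV\rangle$, which depends only on
$|x|$, we thus have
\beq
B^{ab}(u_i,u_j)=M^{ab}(u_i)+M^{ab}(u_j)-M^{ab}(u_{ij})+\ord(R^3).
\eeq
In the first two terms one of the sums in Eq.~\eqref{taylor} can be done by
colour conservation, and they give
$\frac12\sum_iT_i^a\{T_J^b,M^{ab}(u_i)\}$. Both this anticommutator and
$\langle\rho^aV\rangle$ transform as a colour octet, and so are proportional to
$T_J^a$. For a gluon jet the alternative $d^{acd}$ is excluded by charge
conjugation.

All the terms that depend on one position therefore take the form
$\sum_i\T_i\cdot\T_J\,A(u_i)$, with a single function $A$. We fix it by taking
just one parton, at the point $x$, whose soft function we call $g_J(x)$. This
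gives
\beq\label{pairs}
S=-\sum_i\frac{\T_i\cdot\T_J}{C_J}\,g_J(u_i)
+\sum_{i<j}T_i^aT_j^b\,M^{ab}(u_{ij})+\ord(R^3).
\eeq
The function $g_J(x)$ is smooth (Appendix~\ref{app:shape}) and rotationally
invariant, so that $g_J(x)=g_J(1-C_Ja_J|x|^2)+\ord(|x|^4)$ with no logarithms.
We shall find in section~\ref{sec:allorder} that
$M^{ab}(x)=g_J|x|^2m_J^{ab}(\ell)$ at small $x$, where $\ell=\ln(1/|x|^2)$.
Eq.~\eqref{pairs} then becomes Eq.~\eqref{main}.

The symmetric product of two gluons contains, once each, the representations
$r=1,8,27$ and a fourth one, $r=0$, which is absent for $N_c=3$. Their Casimirs
are
\beq
C_r=0,\quad N_c,\quad 2(N_c+1),\quad 2(N_c-1).
\eeq
In each channel $m_J^{ab}$ is a scalar function times $\{T_J^a,T_J^b\}_r$, the
projection of the anticommutator on $r$. A quark jet has only the channels $1$
and $8$.

\section{Non-global logarithms}\label{sec:ngl}

\subsection{Fixed order}\label{sec:fixed}

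Writing $V=g_J+(V-g_J)$ splits $m_J^{ab}$ into a part $\delta^{ab}b$, defined
by $\frac12\langle\rho_x^a\rho_x^b\rangle=\delta^{ab}|x|^2b$ at small $x$, and a
part that is correlated with the colour of the jet. The functions $g_J$, $a_J$
and $b$ are calculated in Appendix~\ref{app:dipoles}, with the results
\begin{align}
\ln g_J&=-\frac{\zeta_2}{2}C_JN_c\tau^2+\frac{\zeta_3}{6}C_JN_c^2\tau^3
+\ord(\tau^4),\qquad a_J=\tau+\ord(\tau^4),\label{ga}\\
b&=\tau+\frac{N_c\tau^2}{2}(\ell+1)
+\frac{N_c^2\tau^3}{6}\Big(\frac{\ell^2}{2}+\ell+1-2\zeta_2\Big)+\ord(\tau^4).
\label{b3}
\end{align}

For the correlated part we need the fields only at their lowest orders. At
first order $\rho_x=\psi_x\equiv\varphi_x-\tilde\varphi_x$, with
$\langle\psi^a_x(\tau')\psi^b_y(\tau'')\rangle
=2\delta^{ab}\min(\tau',\tau'')G(x,y)$. Since $G(0,y)=0$, the phase of
$U_0=e^{i\theta}$ begins at second order, where Eq.~\eqref{walk} gives
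\beq
\theta^c=f^{efc}\int_0^\tau\!\int_z\vec K_0\cdot d\vec\xi^{\,e}_z(\tau'')\,
\psi_z^f(\tau'').
\eeq
By Eq.~\eqref{herm} we may replace $V-g_J$ by
$X=-\frac12T_J^cT_J^d\,(\theta^c\theta^d-\langle\theta^c\theta^d\rangle)$. For
later use we evaluate $\rho_x$ at a time $\tau'\le\tau$. Averaging first over
$\xi$ and then over $\psi$ we find
\begin{gather}
\frac12\langle\psi_x^a(\tau')\psi_x^b(\tau')X\rangle
=-Q^{ab}\int_0^\tau d\tau''\min(\tau',\tau'')^2\int_z\frac{G(x,z)^2}{|z|^2},
\label{twotime}\\
Q^{ab}=f^{ace}f^{bde}\{T_J^c,T_J^d\}
=\sum_r\Big(N_c-\frac{C_r}{2}\Big)\{T_J^a,T_J^b\}_r .
\end{gather}
The last integral in Eq.~\eqref{twotime} is
$\frac12{\rm Li}_3(|x|^2)\simeq\frac12|x|^2$. Setting $\tau'=\tau$ we obtain
\beq\label{m3}
m_J^{ab}=\delta^{ab}\,b-\frac{\tau^3}{6}\,Q^{ab}+\ord(\tau^4).
\eeq

Eqs.~\eqref{main}, \eqref{ga}, \eqref{b3} and \eqref{m3} give the three-loop
result for any process. At one loop, with the positions in
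Eq.~\eqref{positions}, they reproduce the $R^2$ terms of the primary radiators
of Ref.~\cite{DKMS}. At two loops they explain why the dipoles involving the
jet were found there to have no $R^2$ term. For the other dipoles they give, in
the normalisation of that reference,
\beq
I_{ij}=2|u_{ij}|^2(1+\ell_{ij}).
\eeq
For $R=0.4$ and $\Delta y=2$ this yields $I_{12}=0.91$, $I_{14}=0.77$ and
$I_{24}=0.03$, where the numerical tables of Ref.~\cite{DKMS} have $0.92$,
$0.77$ and $0.03$.

\subsection{All-order treatment}\label{sec:allorder}

The logarithms of $R$ come from emissions at $|z|\ll1$. In this region $\rho$
is small and its evolution is linear. Emissions at $|z|\sim1$ remain fully
non-linear and are correlated with $V$, but they act on the small cluster in
only two ways. They rotate its colour as a whole, which does not change the
representation $r$, and they add to $\rho_x$ a term linear in $x$, which
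supplies a source with no logarithms. In Appendix~\ref{app:kernel} we turn
this into a derivation, and find
\beq\label{allorder}
m_J^{ab}(\ell,\tau)=\sum_r\{T_J^a,T_J^b\}_r\int_0^\tau d\tau'\,
\sigma_{J,r}(\tau',\tau)\;e^{(\tau-\tau')\cK_r}\,1 .
\eeq
The sources $\sigma_{J,r}$ are power series in $\tau'$ and $\tau$ that do not
depend on $\ell$. The exponential acts on the constant function $1$, and the
kernels act on polynomials in $\ell$ as
\beq\label{kernel}
\cK_r=N_c\Big[\int_0^\ell d\ell
+2\sum_{k\ge1}\zeta_{2k+1}\,\partial_\ell^{2k}\Big]
-\frac{C_r}{2}\Big[\ell+\frac{2}{1-\partial_\ell}\Big].
\eeq
The whole dependence on $R$ is thus generated by finite algebra. Since $\cK_r$
raises the degree by at most one, the coefficient of $\tau^n\ell^k$ requires
the sources only to $n-k$ loops.

The octet channel is special. From Eq.~\eqref{kernel},
\beq
\cK_8\,1=\frac{N_c}{2}\ell-N_c,\qquad \cK_8\,\ell=-N_c(\ell+1),
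\eeq
so that linear functions are mapped into themselves. The octet part of
$m_J^{ab}$ therefore contains at most one power of $\ln R$, at any order in
$\tau$. For a quark jet all higher powers belong to the singlet channel, where
$\cK_1$ is the BFKL kernel.

We can now obtain the three leading towers. The terms in $\cK_r$ that raise the
degree send $\ell^{n-1}$ to $(N_c-nC_r/2)\ell^n/n$, and hence give
\beq\label{LL}
e^{\tau\cK_r}\,1\simeq\sum_{n\ge0}\frac{(\tau\ell)^n}{(n!)^2}
\prod_{k=1}^n\Big(N_c-\frac k2C_r\Big).
\eeq
In the singlet channel the first correction to this comes from the $\zeta_3$
term and is smaller by three powers of $\ell$. The function $b$ is a pure
singlet, and its source is found in Appendix~\ref{app:dipoles} to be
\beq\label{sigma}
\sigma(\tau')=1+N_c\tau'+\frac12(1-2\zeta_2)N_c^2\tau'^2+\ord(\tau'^3).
\eeq
The correlated part starts at three loops, so that we need only its leading
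tower. Its source is the derivative of Eq.~\eqref{twotime} with respect to
$\tau'$, divided by $|x|^2$, that is $-\tau'(\tau-\tau')Q^{ab}$. Performing the
integrals over $\tau'$ term by term we arrive at
\begin{align}
m_J^{ab}&=\delta^{ab}\,b
-\tau^3\sum_r\Big(N_c-\frac{C_r}{2}\Big)\{T_J^a,T_J^b\}_r\,\Psi_r,
\label{towers}\\
b&=\tau\Big[{\cal I}_1+N_c\tau\,{\cal I}_2
+(1-2\zeta_2)N_c^2\tau^2\,{\cal I}_3\Big].\label{btowers}
\end{align}
Here
\begin{align}
{\cal I}_k&=\sum_{n\ge0}\frac{(N_c\tau\ell)^n}{n!\,(n+k)!}
=\frac{I_k(2\sqrt{N_c\tau\ell})}{(N_c\tau\ell)^{k/2}},\\
\Psi_r&=\sum_{n\ge0}\frac{(\tau\ell)^n}{(n!)^2(n+2)(n+3)}
\prod_{k=1}^n\Big(N_c-\frac k2C_r\Big),
\end{align}
with $I_k$ the modified Bessel functions. In closed form,
\begin{gather}
\Psi_1=\frac16\,{}_1F_2(2;1,4;N_c\tau\ell),\qquad
\Psi_8=\frac16+\frac{N_c\tau\ell}{24},\nonumber\\
\Psi_{27}=\frac16\,{}_2F_2\Big(\frac{1}{N_c+1},2;1,4;-(N_c+1)\tau\ell\Big).
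\end{gather}
Together with $a_J=\tau$, Eqs.~\eqref{towers} and \eqref{btowers} give every
term $R^2\tau^n\ell^k$ of $S/g_J$ with $k\ge n-3$, for all $n$, with exact
colour and for any hard process.

\section{Z+jet at the LHC}\label{sec:Z}

With three hard partons there is a single pair, for which $|u_{12}|^2=R^2$ and
$\ell=\ln(1/R^2)$, and all colour operators are numbers. They are evaluated in
Appendix~\ref{app:colour}. For the channel $qg\to Zq$ the octet term vanishes,
and to the accuracy of Eq.~\eqref{towers}
\beq\label{Zq}
S_q=g_q\Big\{1-R^2\Big[\frac{C_F}{4}\tau+\frac{N_c}{2}\,b
-\frac{N_c}{2}\tau^3\Psi_1\Big]\Big\}.
\eeq
For $q\bar q\to Zg$ we set $N_c=3$ and find
\beq\label{Zg}
S_g=g_g\Big\{1-R^2\Big[\frac34\tau-\frac16\,b
+\tau^3\Big(\frac38\Psi_1+\frac32\Psi_8-\frac{27}{8}\Psi_{27}\Big)\Big]\Big\}.
\eeq
The function $g_q$ is available at finite $N_c$ from Refs.~\cite{HHU,KK6}.

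In both channels the three-loop term of $\ln S$ is
\beq\label{Z3}
\frac{\tau^3}{6}\Big\{C_JN_c^2\zeta_3+R^2\Big[N_c^2\,C_{12}
\Big(\zeta_2-\frac12+\ln R-\ln^2R\Big)+\frac{N_c}{2}\Big]\Big\},
\eeq
where $C_{12}=-2\T_1\cdot\T_2$. This agrees with Eqs.~(3.18)--(3.23) of
Ref.~\cite{KK4}, which were obtained by integrating the squared amplitudes for
three soft gluons. The last term, $N_c\tau^3R^2/12$, is the first that is
missed if each dipole is given its large-$N_c$ evolution and its exact colour
factor, as in Ref.~\cite{DKMS}. For $\tau=0.2$ and $R=1$ it equals $0.002$,
which supports that prescription.

At four loops Eq.~\eqref{Zq} predicts for the $R^2$ term of $\ln S_q$
\beq
-R^2\tau^4\Big\{\frac{N_c^4}{2}\Big[\frac{\ell^3}{144}+\frac{\ell^2}{48}
+\frac{1-2\zeta_2}{24}\,\ell\Big]-\frac{N_c^2}{24}\,\ell+\ord(\ell^0)\Big\}.
\eeq
At this order we disagree with Ref.~\cite{KK4}. The coefficients in its
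Eq.~(3.29) do not reduce to the hemisphere ones as $R\to0$, and they differ
between the two channels with a gluon jet. Eq.~\eqref{taylor} excludes such
behaviour for any solution of Eq.~\eqref{evol}. We have not traced the origin
of the difference in that calculation.

\section{Dijets at the LHC}\label{sec:dijet}

For dijets we take parton $3$ to be the measured jet. The other contribution to
the distribution follows by exchanging the two jets. There are three pairs,
with
\beq
|u_{12}|^2=R^2,\qquad |u_{14}|^2=\frac{R^2}{(1+e^{-\Delta y})^2},\qquad
|u_{24}|^2=\frac{R^2}{(1+e^{\Delta y})^2}.
\eeq
Although $S$ is now a matrix, Eq.~\eqref{main} is linear in the colour
operators, so that only their Born averages
$\overline{O}=\tr(H_\delta O)/\tr H_\delta$ are needed. For a quark or
antiquark jet in any channel,
\begin{multline}\label{dijetq}
\overline S=g_q\Big\{1+\tau\sum_i|u_i|^2\,\overline{\T_i\cdot\T_3}\\
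+\sum_{i<j}|u_{ij}|^2\Big[\overline{\T_i\cdot\T_j}\,(b-\tau^3\Psi_1)
-\frac{N_c}{2}\,\tau^3E_{ij}\Psi_8\Big]\Big\},
\end{multline}
where $b$ and $\Psi_r$ are evaluated at $\ell_{ij}$, and
\beq
E_{ij}=\overline{\{\T_i\cdot\T_3,\T_j\cdot\T_3\}}
-\frac{1}{N_c}\overline{\T_i\cdot\T_j}.
\eeq
For a gluon jet one uses Eq.~\eqref{towers} with the projections listed in
Appendix~\ref{app:colour}.

Let us take $qq'\to qq'$ as an illustration, with a gluon exchanged between the
lines $13$ and $24$. The colour matrices of Ref.~\cite{DKMS} give
\begin{gather}
\overline{\T_1\cdot\T_3}=\overline{\T_2\cdot\T_4}=\frac{1}{2N_c},\qquad
\overline{\T_1\cdot\T_2}=\overline{\T_3\cdot\T_4}=-\frac{1}{N_c},\nonumber\\
\overline{\T_1\cdot\T_4}=\overline{\T_2\cdot\T_3}=\frac{2-N_c^2}{2N_c},\qquad
E_{14}=E_{24}=-E_{12}=\frac{N_c^2-4}{2N_c^2}.
\end{gather}
The octet channel, which was absent for the quark jet in Z+jet production, now
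contributes at three loops
\beq
\frac{N_c^2-4}{24N_c}\,\frac{R^2\tau^3}{1+\cosh\Delta y}.
\eeq

We recall that Coulomb phases are not included in $S$. They add
$\pm2\pi i[\T_1\cdot\T_2,S]$ to Eq.~\eqref{evol}. For a real Born matrix their
only effect through three loops is the additional term
$\frac23\pi^2\tau^3[\T_1\cdot\T_2,[\T_1\cdot\T_2,\Gamma]]$, which vanishes for
Z+jet but not for dijets. It is the first term of the series resummed in
Ref.~\cite{BNS}, which should be added to our result in a phenomenological
study.

\section{Conclusions and Outlook}\label{sec:concl}

We have derived the dependence of the NLL jet mass distribution on the jet
radius and on the hard process at finite $N_c$, through order $R^2$ and to all
orders in $\as L$. For any number of hard partons the soft function is the
hemisphere function times a sum of one-parton and two-parton terms,
Eq.~\eqref{main}. The latter involve two colour channels for a quark jet and,
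for $N_c=3$, three for a gluon jet. Their logarithms of $R$ are generated by
the kernels of Eq.~\eqref{kernel}, and the three leading towers are given by
Eq.~\eqref{towers}. For Z+jet production this extends the analytic three-loop
result to all orders. For dijets it replaces large-$N_c$ fits, made for one
rapidity separation, with full-colour formulae valid for any separation.

Several things remain to be done. The lower towers require $a_J$ and the
sources beyond three loops. Since these are universal, one calculation would
serve all processes. The terms of order $R^4$ in the non-global part are not
negligible near $R=1$, where one should keep the exact two-loop coefficients of
Ref.~\cite{DKMS} and use our results for the higher orders. Finally, we have
not addressed the interplay between Coulomb phases and multiple non-global
emissions, nor have we made a comparison with data.

\appendix

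\section{Estimates for the random walk}\label{app:est}

We expand $U_x=1+\sum_kU_x^{(k)}$, where $k$ counts each noise once and each
$d\tau$ twice. All statements below refer to a fixed order. Each $U^{(k)}_x$ is
a polynomial in Gaussian variables. For polynomials of bounded degree all $L^p$
norms with $p$ finite are equivalent~\cite{Janson}, so that the
root-mean-square norm satisfies $\|AB\|\le C\|A\|\,\|B\|$. The sign $\lesssim$
denotes a bound up to a constant and to powers of the logarithms of the small
distances involved.

\subsection{Continuity}\label{app:bound}

With $W_{xz}=U_xU_z^{-1}$, Eq.~\eqref{walk} is the It\^o equation
\begin{multline}\label{ito}
dU_x=i\int_z\vec K_x\cdot[d\vec\xi_z,W_{xz}]\,U_z
+d\tau\int_z|K_x|^2\,t^a[W_{xz},t^a]\,U_z\\
+i\,d\varphi_xU_x-iU_x\,d\tilde\varphi_x-C_FG(x,x)U_x\,d\tau .
\end{multline}
We claim that, with $d=1-|x|$,
\beq\label{bounds}
\|U_x^{(k)}\|\lesssim1,\qquad \|U_x^{(k)}-U_y^{(k)}\|\lesssim|x-y|/d .
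\eeq
The right-hand side of Eq.~\eqref{ito} involves only lower orders, for which we
may assume that $\|W_{xz}-1\|\lesssim\min(1,|z-x|/d)$. The variance of the
first term and the norm of the second are bounded by
$\int_z|K_x|^2\|W_{xz}-1\|^n$, with $n=2$ and $n=1$ respectively. These
integrals converge at $z=x$ and are at most logarithmic elsewhere. Since
$G(x,x)$ is also a logarithm of $d$, the first bound follows.

For the second bound we may take $|x-y|<d/4$. The region $|z-x|<2|x-y|$
contributes $\lesssim|x-y|/d$ to the norm of each term separately. Outside it,
\beq
|\vec K_x-\vec K_y|\lesssim\frac{|x-y|}{|z-x|^2},\qquad
\big||K_x|^2-|K_y|^2\big|\lesssim\frac{|x-y|}{|z-x|^3}.
\eeq
Combined with the bound on $W_{xz}$, each of these gives $|x-y|/d$ times a
logarithmic integral. The replacement of $W_{xz}$ by $W_{yz}$ costs a lower
order of $\|U_x-U_y\|$, again times a logarithmic integral. Finally, both
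$\|\varphi_x-\varphi_y\|$ and $|G(x,x)-G(y,y)|$ are $\lesssim|x-y|/d$. This
establishes Eq.~\eqref{bounds}, and in particular $\|\rho_x\|\lesssim|x|$ near
the origin.

\subsection{Deformations of the boundary}\label{app:shape}

Suppose that the region outside the jet is the image of the unit disc under a
conformal map $f$ which extends analytically to a larger disc. In complex
notation $K_x$ is the conjugate of $1/(z-x)$. In the coordinate of the disc the
problem keeps its form, with the kernels
\beq
\frac{1}{z-x}\to\frac{f'(z)}{f(z)-f(x)},\qquad
G(x,y)\to-\ln|f(x)-f(y)|^2-\int_z\vec K_x\cdot\vec K_y .
\eeq
The second expression is the integral over the whole plane, with the collinear
logarithm removed, minus the integral over the allowed region. Both kernels
differ from those of the round cone by functions that are analytic on the
closed disc. For $G$ this follows from
$\int_z\bar z^n/(z-x)=-\bar x^{n+1}/(n+1)$.

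The proof of Eq.~\eqref{bounds} used only the singularities of the kernels, and
so it holds uniformly over any bounded set of such perturbations. A
perturbation of $G$ need not be positive, since it can be written as a
difference of positive ones and generated by a smooth complex noise. Moreover,
the coefficient of $\tau^n$ in any average is a polynomial of bounded degree in
the perturbations. If such a polynomial is bounded on a ball, its derivatives
obey the same bound up to a constant. Our estimates may therefore be
differentiated with respect to any parameter on which $f$ depends smoothly. We
use this three times.

First take $f(z)=(z+y)/(1+\bar yz)$, which maps the disc to itself and the
origin to $y$. The function $g_J(y)$ equals $g_J(0)$ computed with kernels that
depend smoothly on $y$, and so it is smooth.

Second, let $x$ and $y$ be of order $R$ and use the same map. Up to terms
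$\lesssim R^3$, the average
$\frac12\langle(\rho_x-\rho_y)^a(\rho_x-\rho_y)^bV\rangle$ is unchanged if we
replace $\rho_x-\rho_y$ by $-i\ln W_{xy}$ and $V$ by $U_y^{-1}$. It is then
$M^{ab}(f^{-1}(x))$, computed with kernels perturbed at order $R$. Since
$M^{ab}\lesssim R^2$ and $f^{-1}(x)=x-y+\ord(R^3)$, it equals $M^{ab}(x-y)$ up
to terms $\lesssim R^3$.

Third, the anti-$k_t$ boundary is the curve
\beq
u=\frac{\sqrt\kappa}{2}\coth\Big(\frac{\sqrt\kappa}{2}e^{-i\vartheta}\Big)
=e^{i\vartheta}+\frac{\kappa}{12}e^{-i\vartheta}+\cdots,\qquad\kappa=R^2 .
\eeq
We regard $\kappa$ as an independent parameter and choose $f(0)=0$. A rotation
by $\pi/2$ changes the sign of $\kappa$. Hence $\partial_\kappa S$ vanishes at
$\kappa=0$ when all the $u_i$ are zero, and by Eq.~\eqref{bounds} it is
$\lesssim R$ at their actual positions. Since $\partial_\kappa^2S$ is bounded,
the departure from the round cone is $\lesssim\kappa R+\kappa^2\sim R^3$.

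\section{Derivation of the kernels}\label{app:kernel}

\subsection{Regular functionals}

For a polynomial $X$ in the noises we define
\beq
\|X\|_\mu^2=\int d\tau'\int_{|z|<\mu}\frac{d^2z}{\pi}\,
\Big\|\frac{\delta X}{\delta\vec\xi_z(\tau')}\Big\|^2,
\eeq
and we call $X$ regular if $\|X\|_\mu\lesssim\mu$. This seminorm obeys the
Leibniz rule and is bounded by $C\|X\|$. If the lower orders of $U$ are
regular, we therefore have $\|W_{xz}\|_\mu\lesssim\min(\mu,|z-x|/d)$, and the
integrals in Eq.~\eqref{ito} contribute $\lesssim\mu$. So does the derivative
of the explicit noise, because $|K_x|\,\|W_{xz}-1\|\lesssim1$ for small $z$.
By induction all orders of $U_x$ are regular, and so are their products and $V$.

If $X$ is regular, so is $\int_zY_z\,\delta X/\delta\xi_z$ for $Y_z=K_0$ and
for $Y_z=\rho_z\nabla K_0$. Indeed $\|Y_z\|\lesssim1/|z|$, so that the shell
$|z|\sim2^{-j}$ contributes $\lesssim2^{-j}$ to the norm and
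$\lesssim\min(\mu,2^{-j})$ to the seminorm. We denote the first of these two
functionals by ${\cal D}X$.

\subsection{The equation for a small cluster}

From Eq.~\eqref{walk}, $W_x=e^{i\rho_x}$ changes in one step as
\beq
W_x\to e^{i\,d\alpha_x}\,W_x\,e^{-i\,d\hat\beta_x}\,e^{i\,d\hat\beta_0}\,
e^{-i\,d\alpha_0},
\eeq
where $d\hat\beta_x=\int_z\vec K_x\cdot W_z^{-1}d\vec\xi_zW_z
+U_0\,d\tilde\varphi_xU_0^{-1}$. Let $|x|\sim\epsilon\ll1$. We have
\begin{multline}\label{linear}
d\rho_x=i\int_z\Big\{\vec K_x\cdot[d\vec\xi_z,\rho_x-\rho_z]
+\vec K_0\cdot[d\vec\xi_z,\rho_z]\Big\}\\
-\frac{N_c}{2}\,d\tau\int_z\Big\{|K_x|^2(\rho_x-\rho_z)+|K_0|^2\rho_z\Big\}
+\vec x\cdot d\vec Z,
\end{multline}
up to terms $\lesssim\epsilon^2$. The two integrals are the terms linear in
$\rho$, and for $|z|\lesssim\epsilon$ nothing else is needed. For
$|z|\gg\epsilon$, if $K_x$ is replaced by $K_0$ then the factors with
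$\hat\beta$ cancel and the step is exactly a colour rotation of $\rho_x$. Every
term non-linear in $\rho_z$ therefore carries a factor $K_x-K_0$. Because
$\|\rho_z^2\|\lesssim|z|^2$, its integral still converges at small $z$ when
this factor is expanded to first order in $x$. These terms, together with the
expansion of $\varphi_x$ and $\tilde\varphi_x$, make up $\vec x\cdot d\vec Z$.
The coefficients of $dZ$ are regular and do not depend on $x$.

We now show that for any regular $X$, with $\rho$ evaluated at time $\tau'$ and
$|x|,|y|\lesssim\epsilon$,
\begin{align}
\langle\rho_xX\rangle&=\vec x\cdot\vec c+\ord(\epsilon^2),\label{one}\\
\tfrac12\langle(\rho_x-\rho_y)^a(\rho_x-\rho_y)^bX\rangle
&=F^{ab}(x-y)+\ord(\epsilon^{2+\delta}).\label{two}
\end{align}
The error in the first line is understood up to logarithms, and $\vec c$ does
not depend on $x$. In the second line $\delta>0$ may depend on the order, and
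$F(x)$ is a quadratic form in $\vec x$ whose coefficients are polynomials in
$\ell$. We use induction on the order of the fields $\rho$, with $X$ arbitrary.

We differentiate with respect to $\tau'$ and treat the noise by Gaussian
integration by parts, which replaces $d\xi_z$ by $\delta X/\delta\xi_z$. The
coefficient of the noise in Eq.~\eqref{linear} can be written as
\beq\label{split}
K_0\,\rho_x+(K_x-K_0)(\rho_x-\rho_z).
\eeq
The first piece rotates the colour of $\rho_x$ and replaces $X$ by ${\cal D}X$.
The second gives $\vec x$ times a regular functional, with an error
$\lesssim\epsilon^2$ from each shell in $z$.

For Eq.~\eqref{one} it remains to consider the second integral in
Eq.~\eqref{linear}. A linear function produces no logarithm there, because
$\int_z|K_x|^2(\vec x-\vec z)=\vec x$ and $\int_z|K_0|^2\vec z=0$. A remainder
$\lesssim|z|^2$ gives a convergent integral at first order in $x$, and an error
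$\lesssim\epsilon^2$. This proves Eq.~\eqref{one}.

For Eq.~\eqref{two} we note that the terms with $K_0$ cancel in
$d\rho_x-d\rho_y$. The equation for the difference is thus translation
invariant, apart from the position of the boundary, whose shift has an effect
$\lesssim\epsilon^3$. We may therefore set $y=0$. It\^o's formula gives terms
of three kinds.
\begin{itemize}
\item The first piece of Eq.~\eqref{split} gives a colour rotation of $F$, with
$X$ replaced by ${\cal D}X$.

\item The second piece of Eq.~\eqref{split}, and all terms containing $dZ$,
have the form $x\langle\rho_xX'\rangle$ or $xx\langle X''\rangle$, with $X'$
and $X''$ regular. By Eq.~\eqref{one} they are quadratic forms with no
logarithms.

\item The second integral in Eq.~\eqref{linear} and the square of the first
give integrals of two-point functions of lower order, symmetric in their colour
indices. We replace these by the asymptotic form
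$\langle\rho_x^{(a}\rho_z^{b)}X\rangle=F^{ab}(x)+F^{ab}(z)-F^{ab}(x-z)$.
\end{itemize}
We must check that this last replacement only changes the terms with no
logarithms. For $|z|\gg\epsilon$ the remainder of $\langle\rho_z\rho_zX\rangle$
is $\lesssim|z|^{2+\delta}$ and has weight $\epsilon^2/|z|^4$, so that its
integral converges. The remainder of $\langle\rho_x\rho_zX\rangle$ has weight
$\epsilon/|z|^3$. It is $\lesssim|z|^{2+\delta}$ by Eq.~\eqref{two}, and it
equals $\vec x\cdot\vec c\,(z)+\ord(\epsilon^2)$ by Eq.~\eqref{one} applied to
$\rho_zX$. Comparing the two at $|x|=|z|^{1+\delta/2}$ gives
$|c(z)|\lesssim|z|^{1+\delta/2}$, so that this integral converges as well.
Using the first estimate for $|z|<\mu$ and the second for $|z|>\mu$, we obtain
a quadratic form with no logarithms and an error
\beq
\lesssim\epsilon\mu^{1+\delta}+\epsilon^2\mu^{\delta/2}+\epsilon^3/\mu .
\eeq
For $\mu=\epsilon^{1-\delta'}$, with $\delta'$ small and positive, this is
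smaller than $\epsilon^2$ by a power.

\subsection{The integrals}

In the channel $r$ the square of the noise term has the colour factor
$N_c-C_r/2$ and multiplies
\beq
{\cal Q}F=\int_z\Big\{|K_x|^2F(x-z)+|K_0|^2F(z)
+\vec K_x\cdot\vec K_0\,\big[F(x)-F(z)-F(x-z)\big]\Big\}.
\eeq
The second integral in Eq.~\eqref{linear} gives
\begin{multline}
-\frac{N_c}{2}\int_z\Big\{|K_x|^2\big[F(x)+F(x-z)-F(z)\big]\\
+|K_0|^2\big[F(x)+F(z)-F(x-z)\big]\Big\}.
\end{multline}
The sum of the two is
\beq\label{bfkl}
\frac{N_c}{2}\int_z\frac{|x|^2}{|z|^2|z-x|^2}\big[F(z)+F(x-z)-F(x)\big]
-\frac{C_r}{2}\,{\cal Q}F .
\eeq
Apart from the boundary these integrals are scale covariant. They therefore map
a quadratic form with coefficients polynomial in $\ell$ to another such form,
which completes the induction. They also commute with rotations of $x$. Since
$M^{ab}$ is rotationally invariant, we need only the component
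$F=|x|^2{\cal F}(\ell)$.

We take $F=|x|^{2-2\omega}=|x|^2e^{\omega\ell}$, which generates the
polynomials on expanding in $\omega$. Over the whole plane the first term of
Eq.~\eqref{bfkl} has the BFKL eigenvalue $N_c\chi(\omega)$, with
$\chi(\omega)=1/\omega+2\sum_{k\ge1}\zeta_{2k+1}\omega^{2k}$. Subtracting the
region $|z|>1$ leaves, at leading power,
\beq
N_c|x|^2\Big[\chi(\omega)e^{\omega\ell}-\frac1\omega\Big].
\eeq
This is the first term of Eq.~\eqref{kernel}.

In ${\cal Q}$, the azimuthal average of $\vec K_x\cdot\vec K_0$ is
$\Theta(|z|-|x|)/|z|^2$. The term with $F(x)$ thus gives $\ell F$, and the two
terms with $F(z)$ give $F/(1-\omega)$. After the substitution $z\to x-z$ the
terms with $F(x-z)$ give the same, together with $-|x|^2$ from the shift of the
boundary. Hence
\beq
{\cal Q}F=|x|^2\Big[\Big(\ell+\frac{2}{1-\omega}\Big)e^{\omega\ell}-1\Big].
\eeq
The last term has no logarithm and can be included in the source. The rest is
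the second term of Eq.~\eqref{kernel}.

Collecting the three kinds of term, we have in each channel
\beq
\partial_{\tau'}{\cal F}_r[X]=\cK_r\,{\cal F}_r[X]
+iT_r^e\,{\cal F}_r[{\cal D}^eX]+\sigma_r[X],
\eeq
where $T_r^e$ are the generators of $r$ and $\sigma_r$ does not depend on
$\ell$. The middle term acts on colour and on $X$ but not on $\ell$, and so it
commutes with $\cK_r$. It lowers the degree of $X$, so that its iteration
terminates at each order. We absorb this iteration into the source, set $X=V$
and divide by $g_J$. The result is Eq.~\eqref{allorder}.

\section{Dipole calculations}\label{app:dipoles}

\subsection{Dipoles not involving the measured jet}

Let $D_{xy}=\tr W_{xy}/N_c$ and $n=(1-\langle D_{xy}\rangle)/C_F$. By M\"obius
invariance $n$ depends only on $s_{xy}=|x-y|^2/|1-x\bar y|^2$, and at small
separation $n=s_{xy}\,b$. We write $s=|z|^2$, $s_x=|x|^2$ and
$\lambda(s)=-\ln(1-s)$. Eq.~\eqref{evol} and the Fierz identity give
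\begin{multline}\label{dipole}
\partial_\tau n(s_x)=\lambda(s_x)\big[1-C_Fn(s_x)\big]\\
+\frac{N_c}{2}\int_z\frac{|x|^2}{|z|^2|z-x|^2}
\big[n(s_{xz})+n(s)-n(s_x)-\nu(x,z)\big],
\end{multline}
with $\nu(x,z)=\langle(1-D_{xz})(1-D_{z0})\rangle/C_F$. At small $x$ we add and
subtract the asymptotic form of $n$. The subtracted integral converges, and we
obtain $\partial_\tau b=\cK_1b+\sigma$ with
\beq\label{source}
\sigma=1+\frac{N_c}{2}\int_0^1\frac{ds}{s^2}
\Big[2n(s)-\nu(0,z)-2s\,b\big(\ln\tfrac1s\big)\Big].
\eeq

At one loop $n=\tau\lambda$. At two loops we need
\beq
\Lambda=\lambda(s_{xz})+\lambda(s)-\lambda(s_x)
=\ln\frac{|1-x\bar z|^2}{(1-s)^2}.
\eeq
Expanding in Fourier modes, its azimuthal average with the collinear
denominator is
\beq\label{azimuth}
\int\frac{d\arg z}{2\pi}\,\frac{\Lambda}{|z-x|^2}
=\Theta(s-s_x)\,\frac{2}{s-s_x}\ln\frac{1-s_x}{1-s}.
\eeq
Eq.~\eqref{dipole} then gives
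\beq
n=\tau\lambda+\tau^2\Big(N_ch-\frac{C_F}{2}\lambda^2\Big),\qquad
h(s)=\frac12\big[\zeta_2-{\rm Li}_2(1-s)\big].
\eeq
At lowest order $1-D_{z0}=\psi_z^a\psi_z^a/(4N_c)$, where each $\psi_z^a$ is
Gaussian with variance $2\tau\lambda$. Hence
$\nu(0,z)=(C_F+1/N_c)\tau^2\lambda^2$, and the $\tau^2$ term of $2n-\nu$ is
$N_c(2h-\lambda^2)$. The integrals in Eq.~\eqref{source} are
\beq
\int_0^1\frac{ds}{s^2}(\lambda-s)=1,\quad
\int_0^1\frac{ds}{s^2}\big[2h-s(1-\ln s)\big]=1,\quad
\int_0^1\frac{ds}{s^2}\lambda^2=2\zeta_2 .
\eeq
They give Eq.~\eqref{sigma}, and hence Eq.~\eqref{b3}.

\subsection{Dipoles involving the measured jet}

Through two loops $\ln S$ is a sum over dipoles with exact colour~\cite{DKMS}.
For the jet, a parton at $x$ and a gluon at $z$, the colour factors are
$\T_x\cdot\T_z=\T_z\cdot\T_J=-N_c/2$ and $\T_x\cdot\T_J=N_c/2-C_J$.
Eq.~\eqref{evol} therefore gives
\begin{multline}
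\partial_\tau\ln g_J(x)=-C_J\lambda(s_x)\\
+C_J\int_z|K_x|^2\Big[-\frac{N_c\tau}{2}\Lambda
+N_c^2\tau^2\Big(\frac{\Lambda^2}{8}-\frac{h(s_{xz})}{2}\Big)\Big]
+\ord(\tau^3).
\end{multline}
By Eq.~\eqref{azimuth}, $\int_z|K_x|^2\Lambda=2\zeta_2$ for every $x$. The
two-loop term of a dipole containing the jet is thus independent of position,
which is why it has dropped out of the $\tau^2$ term above.

In that term we substitute $z\to(z+x)/(1+\bar xz)$ and write
$\gamma=\ln|1+\bar xz|^2$. The measure becomes $e^{-\gamma}/s$, while
$\Lambda=2\lambda(s)+\gamma$ and $s_{xz}=s$. The azimuthal average of
$e^{-k\gamma}$ is $1+k^2s_xs+\ord(s_x^2)$. The integral is therefore
\beq
\int_0^1\frac{ds}{2s}(\lambda^2-h)
+s_x\int_0^1ds\,\Big(\frac{\lambda^2}{2}-\lambda+\frac14-\frac h2\Big)
+\ord(s_x^2).
\eeq
The first term is $\zeta_3/2$. The second vanishes, since $\lambda^2$,
$\lambda$ and $h$ integrate to $2$, $1$ and $\frac12$. This gives
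Eq.~\eqref{ga}.

\subsection{Colour factors}\label{app:colour}

For any jet the singlet projection is
$\{T_J^a,T_J^b\}_1=2C_J\delta^{ab}/(N_c^2-1)$, and
\beq
T_i^aT_j^b\{T_J^a,T_J^b\}=\{\T_i\cdot\T_J,\T_j\cdot\T_J\}.
\eeq
For a quark jet the difference between the full anticommutator and its singlet
part is the octet. In $qg\to Zq$ both contract to $-\frac12$, so that the octet
term vanishes.

For a gluon jet, with matrix indices $c,d$,
\beq
\big(\{T_J^a,T_J^b\}_8\big)^{cd}=\frac{N_c^2}{N_c^2-4}\,d^{abe}d^{ecd},
\eeq
and for $N_c=3$ the remainder is the $27$. In $q\bar q\to Zg$ the full
contraction is $N_c^2/2$ and the singlet is $1/(N_c^2-1)$. The operator
$T_1^aT_2^b$ sends $t^d$ to $-t^at^dt^b$, and the traceless part of
$d^{abe}t^at^dt^b$ is $-d^{edf}t^f/N_c$. Using
$d^{ecd}d^{edf}=\delta^{cf}(N_c^2-4)/N_c$, the octet contracts to $1$. For
$N_c=3$ the three channels thus give $\frac18$, $1$ and $\frac{27}{8}$.
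Multiplying by $N_c-C_r/2=3,\frac32,-1$ we obtain the coefficients in
Eq.~\eqref{Zg}.

\end{document}
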